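\documentclass[draftclsnofoot, onecolumn, 12pt]{IEEEtran}
\usepackage{mathtools, amsthm, amssymb, bm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\RMAN}{R_{\text{MAN}}}

\title{With Linear Decoding, No Placement or Encoding Can Beat the Maddah-Ali--Niesen Load on Large Libraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maddah-Ali--Niesen (MAN) coded caching scheme is optimal when the caches hold plain bits of the files and the files outnumber the users. Can a server with a large library do better by caching and broadcasting arbitrary functions of that library? The best published converses answer this for at most five users, and in general they leave a gap that approaches a factor of $2$. In this work we answer it for every number of users and every cache size, under an assumption that concerns only the receivers: the broadcast enters each decoder linearly or, more generally, through a group homomorphism. The placement, the encoding, and the way in which a decoder uses its cache may all be nonlinear and may involve the whole library. For $K$ users, $N>K$ files and caches of $M$ files, we prove that the load is at least the MAN load for the normalized cache size $M/(N-K)$. The MAN scheme is therefore within $K(K+1)/(2(N-K))$ files of the optimum of this class, and its memory-load curve is the exact trade-off as $N$ grows. The same bound holds for polynomial decoders of bounded degree and dimension over large prime fields. The case of unrestricted decoders remains open.
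\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{oded} caching~\cite{MAN} uses the memories of the receivers to make a single transmission useful to many of them. If each of $K$ users can store a fraction $\gamma$ of a library, and $K\gamma$ is an integer, then the MAN scheme serves any demand with a load of $K(1-\gamma)/(K\gamma+1)$ files. When there are at least as many files as users, no scheme with uncoded placement does better~\cite{WTP,YMA1}.

A cache, though, may hold any function of the library. Coded placement is known to reduce the load when the library is small~\cite{MAN,CFL,TC,GV}. Whether it can still do so when the library is large is a basic open question about the model.

\subsection{Converse Bounds for Coded Placement}

The cut-set bound in~\cite{MAN} determines the optimal worst-case load within a factor of $12$. This factor was lowered to $4$ in~\cite{GR}, to $2.315$ in~\cite{WBW}, and to $2.00884$ in~\cite{YMA2}, while the work in~\cite{Tian} solved the case of two users.

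The work closest to ours is~\cite{YMA2}, which also studies the limit of many files. It proves that the MAN load is optimal in this limit if $K\le5$. For larger $K$, it proves optimality when $K\gamma\le1$ and when the caches hold roughly half of the library or more. In between, its bounds do not meet the MAN load, and the ratio approaches $2$ when $\gamma$ is small and $K\gamma$ is large.

A second line of work restricts the server to linear operations. The work in~\cite{CX} used common information to tighten the converse for linear schemes with three users and three files, and linear placement for small caches is studied in~\cite{MT}. To the best of our knowledge, the published literature does not give the large-library trade-off for any $K\ge6$, even when placement, encoding and decoding are all linear.

\subsection{Linear Receivers and an Unrestricted Server}

We place no restriction on the server, and we look at the receivers instead. In each scheme cited above, a user forms linear combinations of the received symbols and then removes the interference with the help of its cache. We keep this form of reception, but the term that is removed may be any function of the cache, and the cache and the broadcast may be any functions of the library. Restrictions on the decoders alone go back to the linearly decodable index codes of~\cite{BBJK}.

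In this class the caches are not subspaces, so rank inequalities do not apply to them. We will show that the linear structure of the receivers nonetheless produces explicit functions that several caches have in common. These functions are enough to obtain a tight bound.

\subsection{Main Contributions}

Our main result is a converse for all schemes with \emph{coset decoding} (Definition~\ref{def:coset}), a class that contains every scheme whose decoders are linear in the broadcast. As the library grows, the converse matches every segment of the MAN curve for every $K$. It thus removes the factor of $2$ in~\cite{YMA2} for this class. We then extend the bound to decoders that are polynomials in the broadcast and the cache. We do not settle the problem for unrestricted decoders.

The proof builds on several known ideas. Ordering the users and averaging over demands is the approach of~\cite{WTP,YMA1,WBW}, and collecting broadcasts in which some users repeat their requests appears in~\cite{Tian,YMA2}. Our layers of subgroups are modeled on the iterated intersections of subspaces used for linear exact-repair codes in~\cite{PK}; see also~\cite{EMT,Duursma}, and~\cite{Tian26} for a recent converse for that storage problem. The use of common information is due to~\cite{HRSV}. The step that we add is to build the layers inside the broadcast alphabet and to collect them over all demands with a given prefix, which lets us charge them to arbitrary caches.

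\subsection{Paper Outline}

Section~\ref{sec:model} describes the model and gives a motivating example. Section~\ref{sec:converse} states the converse and its consequences. Section~\ref{sec:proof} contains the proof, followed by an example with six users. Section~\ref{sec:poly} treats polynomial decoders, and Section~\ref{sec:conclusion} concludes. The lemmas and corollaries are proved in the appendices.

\subsection{Notation}

We write $[n]\coloneqq\{1,\dots,n\}$ and $[a:b]\coloneqq\{a,\dots,b\}$. Sets and groups are calligraphic, and demand vectors are bold. Groups are written multiplicatively, so that $x\cA$ is the coset of the subgroup $\cA$ that contains $x$. Logarithms are in base $2$. All entropies are divided by the file size, so they are measured in files.

\section{System Model}\label{sec:model}

A server holds a library $W=(W_1,\dots,W_N)$ of independent files, each uniform over a finite set $\mathcal{W}$, and $B\coloneqq\log|\mathcal{W}|$ is the file size. An error-free broadcast link connects the server to $K$ users.

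In the placement phase, user $k$ stores a function $Z_k$ of $W$ that takes at most $2^{MB}$ values, where $0\le M\le N$. In the delivery phase, a demand $\bd=(d_1,\dots,d_K)\in[N]^K$ becomes known to everyone. The server sends a function $X_{\bd}$ of $W$, whose values lie in an alphabet $\cG(\bd)$ of size at most $2^{RB}$. User $k$ then estimates $W_{d_k}$ as $\varphi_{k,\bd}(X_{\bd},Z_k)$. The pair $(M,R)$ is \emph{achievable} within a class of schemes if the class contains a sequence of such schemes in which $B\to\infty$ and the error probability vanishes for every user and every demand.

Let $\gamma\coloneqq M/N$. The MAN scheme with memory sharing~\cite{MAN} achieves the load $\RMAN(K,\gamma)$, which is the piecewise linear function of $\gamma$ with corner points
\begin{equation}
  \left(\frac{t}{K},\frac{K-t}{t+1}\right),\qquad t\in[0:K].
\end{equation}
For $m\in[K]$, the segment between $t=m-1$ and $t=m$ lies on the line
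\begin{equation}\label{eq:line}
  \Lambda_m(\gamma)\coloneqq\frac{2K-m+1}{m+1}-\frac{K(K+1)}{m(m+1)}\,\gamma .
\end{equation}

\subsection{Coset Decoding}

\begin{definition}[Coset Decoding]\label{def:coset}
A scheme uses \emph{coset decoding} if each alphabet $\cG(\bd)$ is a finite group, and for each user $k$ there is a normal subgroup $\cK_k(\bd)$ of $\cG(\bd)$ such that
\begin{equation}\label{eq:coset}
  \varphi_{k,\bd}(x,z)=\varphi_{k,\bd}(x',z)
  \quad\Longleftrightarrow\quad
  x\cK_k(\bd)=x'\cK_k(\bd)
\end{equation}
for all $x,x'\in\cG(\bd)$ and every cache content $z$. We denote by $R^\star(K,N,M)$ the infimum of the loads $R$ for which $(M,R)$ is achievable with coset decoding.
\end{definition}

In words, the decision regions of a user are the cosets of a subgroup, and its cache labels these regions in an arbitrary way. The definition places no condition on the maps that produce $Z_k$ and $X_{\bd}$.

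\begin{example}[Decoders That Are Linear in the Broadcast]\label{ex:linear}
Let the files and the broadcasts be vectors over a finite field, and let
\begin{equation}\label{eq:lineardec}
  \varphi_{k,\bd}(x,z)=L_{k,\bd}\,x+g_{k,\bd}(z),
\end{equation}
where $L_{k,\bd}$ is a matrix and $g_{k,\bd}$ is any function. Then \eqref{eq:coset} holds with $\cK_k(\bd)=\ker L_{k,\bd}$. The same is true over any finite ring, and also when different parts of the files use different fields.
\end{example}

\begin{example}[Linear Schemes]\label{ex:fully}
Suppose that $Z_k$ and $X_{\bd}$ are linear functions of the library over a finite field, and that together they determine $W_{d_k}$. Then $W_{d_k}$ is a linear function of them, so the decoder can be taken in the form \eqref{eq:lineardec}. This includes the MAN scheme, and hence $R^\star(K,N,M)\le\RMAN(K,M/N)$.
\end{example}

\subsection{Understanding the Cost of Multicasting with an Example for Three Users}

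The following informal example shows the mechanism of the proof. Take $K=3$, decoders of the form \eqref{eq:lineardec}, and the demands $(1,2,n)$ for $n\in[3:N]$. Suppose that the broadcast for $(1,2,n)$ contains a symbol $x_n$ that is among the linear combinations formed by each of the three users.

Once it is given $W_1$, user~$1$ can compute $L_{1,\bd}X_{\bd}=W_1-g_{1,\bd}(Z_1)$ without receiving anything. It can do so for all of these demands, so it knows the whole collection $(x_3,\dots,x_N)$. The same holds for user~$2$ once it is given $W_2$. Thus, apart from two files, this collection is stored in both caches.

The collection must also be large, because it delivers to user~$3$ a missing part of each of $N-2$ different files. So serving three users at a time forces two caches to overlap. Overlapping caches jointly know less about the library, and this raises the load. The proof measures this effect for every multicast size at once.

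\section{Converse Bound for Coded Caching with Coset Decoding}\label{sec:converse}

\subsection{Theorem Statement}

We recall that the lines $\Lambda_1,\dots,\Lambda_K$ in \eqref{eq:line} carry the segments of the MAN curve.

\begin{theorem}[Converse Bound under Arbitrary Placement and Encoding]\label{thm:main}
Let $N>K$. For every $M\in[0,N]$ and every $m\in[K]$, the optimal load under coset decoding satisfies
\begin{equation}\label{eq:main}
  R^\star(K,N,M)\ge\Lambda_m\!\left(\frac{M}{N-K}\right)
  =\frac{2K-m+1}{m+1}-\frac{K(K+1)}{m(m+1)}\cdot\frac{M}{N-K}.
\end{equation}
\end{theorem}

\begin{proof}
The proof is in Section~\ref{sec:mainproof}, and Section~\ref{sec:example} illustrates it for six users.
\end{proof}

\subsection{Comments on the Converse Bound}

\subsubsection{The Exact Trade-Off for Large Libraries}

The bound differs from the MAN load only in having $N-K$ in place of $N$.

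\begin{corollary}\label{cor:largeN}
For all $N>K$ and $M\in[0,N]$,
\begin{equation}
  0\le\RMAN(K,M/N)-R^\star(K,N,M)\le\frac{K(K+1)}{2(N-K)}.
\end{equation}
In particular, $\lim_{N\to\infty}R^\star(K,N,\gamma N)=\RMAN(K,\gamma)$ for every $K$ and every $\gamma\in[0,1]$.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:largeN}.
\end{proof}

For comparison, \cite[Theorem~4]{YMA2} applies to all decoders, but as $N\to\infty$ it yields the line $\Lambda_m$ only for $m\ge(K-1)/2$. The line $\Lambda_1$ follows from \cite[Theorem~2]{YMA2}. Theorem~\ref{thm:main} supplies all the remaining lines under coset decoding.

\subsubsection{Many Users}

The next corollary does not require the files to outnumber the users.

\begin{corollary}\label{cor:largeK}
Fix $\gamma\in(0,1]$. If $K$ and $N$ both tend to infinity, at any relative speed, then
\begin{equation}
  R^\star(K,N,\gamma N)\longrightarrow\frac{1-\gamma}{\gamma}.
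\end{equation}
\end{corollary}

\begin{proof}
See Appendix~\ref{app:largeK}.
\end{proof}

\begin{remark}
The proof uses the load only through the average of $\frac1B\log|\cG(\bd)|$ over the demands with distinct entries. For fixed $K$, these make up a fraction $1-o(1)$ of all demands as $N\to\infty$. The limit in Corollary~\ref{cor:largeN} therefore also holds for the average load under uniform requests.
\end{remark}

\section{Proof of the Converse Bound in Theorem~\ref{thm:main}}\label{sec:proof}

We use two standard facts. First, if $\cA$ and $\mathcal{B}$ are normal subgroups of a finite group, then so are $\cA\mathcal{B}$ and $\cA\cap\mathcal{B}$, and
\begin{equation}\label{eq:product}
  |\cA\mathcal{B}|\,|\cA\cap\mathcal{B}|=|\cA|\,|\mathcal{B}| .
\end{equation}
Moreover, the coset $x(\cA\cap\mathcal{B})$ is determined by the pair $(x\cA,x\mathcal{B})$, and the coset $x\cA\mathcal{B}$ is determined by either member of that pair.

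Second, if a random variable $C$ is a function of $(U,P)$ and is also a function of $(V,P)$, then
\begin{equation}\label{eq:submod}
  H(U,V\mid P)+H(C\mid P)\le H(U\mid P)+H(V\mid P).
\end{equation}
This is a restatement of $H(C\mid P)\le I(U;V\mid P)$.

\subsection{Main Proof}\label{sec:mainproof}

Let $(M,R)$ be achievable with coset decoding. Take a scheme from the corresponding sequence in which every error probability is at most $1/(2KN^K)$. By the union bound, at least half of the libraries in $\mathcal{W}^N$ are decoded correctly by all users under all demands. From now on we let $W$ be uniform over these libraries. With $\epsilon\coloneqq1/B$, we have
\begin{equation}\label{eq:basic}
  H(W)\ge N-\epsilon,\qquad H(W_n)\le1,\qquad H(Z_k)\le M .
\end{equation}
The independence of the files will not be used again.

Decoding is now always correct, so the two directions of \eqref{eq:coset} give the following properties for all $k$ and $\bd$.
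\begin{itemize}
  \item[(D1)] The file $W_{d_k}$ is a function of $Z_k$ and the coset $X_{\bd}\cK_k(\bd)$.
  \item[(D2)] The coset $X_{\bd}\cK_k(\bd)$ is a function of $Z_k$ and the file $W_{d_k}$.
\end{itemize}

\subsubsection{Constructing the Layers of a Broadcast}

Fix a demand $\bd$, which we omit from the notation in this step. We define normal subgroups $\cA_j^r$ of $\cG$ for $j\in[0:K]$ and integers $r\ge0$, where the superscript is an index and not a power. Let $\cA_j^0$ be the trivial subgroup for all $j$, let $\cA_0^r\coloneqq\cG$ for $r\ge1$, and let
\begin{equation}\label{eq:layers}
  \cA_j^r\coloneqq\cA_{j-1}^r\cap\big(\cK_j\,\cA_{j-1}^{r-1}\big),\qquad j\in[K],\ r\ge1 .
\end{equation}
One may think of the coset $X\cA_j^r$ as the part of the broadcast that is used by at least $r$ of the first $j$ users. We also set
\begin{equation}\label{eq:kappa}
  \kappa_j^r\coloneqq\frac1B\log\frac{|\cK_j\,\cA_{j-1}^r|}{|\cK_j|}\ \ge0,\qquad j\in[K],\ r\ge1 .
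\end{equation}

\begin{lemma}\label{lem:layers}
For every demand, the following hold.
\begin{itemize}
  \item[(a)] $\cA_j^r\subseteq\cA_j^{r+1}$ for all $j$ and $r$, and $\cA_j^r=\cG$ whenever $r>j$.
  \item[(b)] Given the coset $x\cA_{j-1}^r$, there are at most $2^{B\kappa_j^r}$ possible values of the coset $x\cK_j$.
  \item[(c)] $\sum_{j\in[K]}\kappa_j^r\le\frac{r}{B}\log|\cG|\le rR$ for every $r\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:layers}.
\end{proof}

\subsubsection{Selection of Demands with a Common Prefix}

Let $\mathcal{D}$ be the set of demands with $K$ distinct entries. For $\bd\in\mathcal{D}$ and $j\in[0:K]$, define
\begin{equation}
  P_j\coloneqq(W_{d_1},\dots,W_{d_j}),\qquad
  \mathcal{D}_j(\bd)\coloneqq\{\be\in\mathcal{D}: e_i=d_i\text{ for all }i\in[j]\}.
\end{equation}
We now collect one layer over all the demands that share a prefix with $\bd$. For $r\ge1$, let $C_0^r$ be a constant, and let
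\begin{equation}\label{eq:collection}
  C_j^r\coloneqq\Big(P_j,\ C_{j-1}^r,\ \big(X_{\be}\cA_j^r(\be):\be\in\mathcal{D}_j(\bd)\big)\Big),\qquad j\in[K].
\end{equation}
For fixed $\bd$, this is a function of $W$. It depends on $\bd$ only through $(d_1,\dots,d_j)$, even though the groups and the decoders may differ from one demand to the next.

\begin{lemma}\label{lem:collection}
For every $\bd\in\mathcal{D}$, $j\in[K]$ and $r\ge1$, the following hold.
\begin{itemize}
  \item[(a)] $C_j^{r+1}$ is a function of $C_j^r$. If $r>j$, then $C_j^r$ is a function of $P_j$.
  \item[(b)] $C_j^r$ is a function of $(Z_j,C_{j-1}^r,P_j)$.
  \item[(c)] $C_j^{r+1}$ is a function of $(C_{j-1}^r,P_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:collection}.
\end{proof}

In what follows, entropies are computed for a fixed demand, and $\mathbb{E}$ denotes the uniform average over $\bd\in\mathcal{D}$. For $j\in[K]$ and $r\ge1$, we define
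\begin{equation}
  E_j^r\coloneqq\mathbb{E}\,H(Z_j,C_{j-1}^r\mid P_j),\qquad
  F_j^r\coloneqq\mathbb{E}\,H(C_j^r\mid P_j),
\end{equation}
and we set $F_0^r\coloneqq0$.

\subsubsection{Bounding the Load}

Fix $j\in[K]$, $r\ge1$ and a prefix $(d_1,\dots,d_{j-1})$, and write $V\coloneqq(Z_j,C_{j-1}^r)$. The variable $V$ is the same for all the demands $\bd\in\mathcal{D}$ with this prefix, and it determines $X_{\bd}\cA_{j-1}^r(\bd)$ for each of them. By Lemma~\ref{lem:layers}(b) and (D1), each of these demands satisfies
\begin{equation}\label{eq:payload}
  \kappa_j^r(\bd)\ge H(W_{d_j}\mid V).
\end{equation}

Let $u$ be the average of $H(W_{d_j}\mid V)$ over the $N-j+1$ possible values of $d_j$, and let $v$ be the average of $H(V\mid P_j)$ over the same values. Since $V$ determines the $j-1$ files in the prefix, subadditivity gives
\begin{equation}\label{eq:subadd}
  H(W\mid V)\le(N-j+1)\,u .
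\end{equation}
On the other hand, $V$ is a function of $W$. For every value of $d_j$, the chain rule and \eqref{eq:basic} give
\begin{align}
  H(W\mid V)&=H(W_{d_j}\mid V)+H(W\mid V,P_j)\\
  &=H(W_{d_j}\mid V)+H(W\mid P_j)-H(V\mid P_j)\\
  &\ge H(W_{d_j}\mid V)+N-j-\epsilon-H(V\mid P_j).
\end{align}
Averaging over $d_j$ and comparing with \eqref{eq:subadd}, we obtain $(N-j)u\ge N-j-\epsilon-v$. We combine this with \eqref{eq:payload}, average over the prefixes, and use $N-j\ge N-K>0$. The result is
\begin{equation}\label{eq:load}
  \mathbb{E}\,\kappa_j^r(\bd)\ge1-\frac{E_j^r+\epsilon}{N-K}.
\end{equation}

\subsubsection{Charging the Layers to the Caches}

It remains to bound the terms $E_j^r$. By Lemma~\ref{lem:collection}(b) and (c), the variable $C_j^{r+1}$ is a function of $(Z_j,C_{j-1}^{r+1},P_j)$, and it is also a function of $(C_{j-1}^r,P_j)$. Since $C_{j-1}^r$ determines $C_{j-1}^{r+1}$, inequality \eqref{eq:submod} reads
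\begin{equation}
  H(Z_j,C_{j-1}^r\mid P_j)+H(C_j^{r+1}\mid P_j)
  \le H(Z_j,C_{j-1}^{r+1}\mid P_j)+H(C_{j-1}^r\mid P_j).
\end{equation}
The last term is at most $H(C_{j-1}^r\mid P_{j-1})$. Averaging over the demands, we get
\begin{equation}\label{eq:step}
  E_j^r+F_j^{r+1}\le E_j^{r+1}+F_{j-1}^r,\qquad j\in[K],\ r\ge1 .
\end{equation}

By Lemma~\ref{lem:collection}(a), for every $s>j$ we have $F_j^s=0$ and $E_j^s=\mathbb{E}\,H(Z_j\mid P_j)\le M$. Adding the inequalities \eqref{eq:step} with superscripts $r,r+1,\dots,r+K$ therefore yields
\begin{equation}\label{eq:summed}
  E_j^r+\sum_{s>r}F_j^s\le M+\sum_{s>r-1}F_{j-1}^s .
\end{equation}
This suggests the potential
\begin{equation}
  h_j^r\coloneqq jM-\sum_{s>r}F_j^s,\qquad j\in[0:K],\ r\ge0,
\end{equation}
in terms of which \eqref{eq:summed} becomes
\begin{equation}\label{eq:diagonal}
  E_j^r\le h_j^r-h_{j-1}^{r-1},\qquad j\in[K],\ r\ge1 .
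\end{equation}

We also need the boundary values of the potential, namely
\begin{equation}\label{eq:boundary}
  h_0^r=0,\qquad h_j^r\le jM,\qquad h_j^0\ge0 .
\end{equation}
The first two are immediate from the definition. For the third, Lemma~\ref{lem:collection}(b) gives $F_j^1\le E_j^1$, so \eqref{eq:diagonal} with $r=1$ implies
\begin{equation}
  h_j^0=h_j^1-F_j^1\ge h_j^1-E_j^1\ge h_{j-1}^0 .
\end{equation}
Hence $h_j^0\ge h_0^0=0$.

\subsubsection{Summing along the Diagonals}

Fix $m\in[K]$, and consider the set of index pairs
\begin{equation}
  \mathcal{T}\coloneqq\{(j,r): r\in[m],\ j\in[K-m+r]\},\qquad
  |\mathcal{T}|=\frac{m(2K-m+1)}{2}.
\end{equation}
This set is the disjoint union of $K$ diagonals. For $\ell\in[K]$, the $\ell$-th diagonal consists of the pairs $(\ell-i,m-i)$ with $0\le i<a$, where $a\coloneqq\min\{\ell,m\}$. Along it, the right-hand side of \eqref{eq:diagonal} telescopes to $h_\ell^m-h_{\ell-a}^{m-a}$. One of $\ell-a$ and $m-a$ is zero, so this difference is at most $\ell M$ by \eqref{eq:boundary}. Summing over $\ell$, we obtain
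\begin{equation}\label{eq:budget}
  \sum_{(j,r)\in\mathcal{T}}E_j^r\le\frac{K(K+1)}{2}\,M .
\end{equation}

We finally add the inequalities of Lemma~\ref{lem:layers}(c) for $r\in[m]$, average them over $\mathcal{D}$, and drop the nonnegative terms outside $\mathcal{T}$. By \eqref{eq:load} and \eqref{eq:budget},
\begin{align}
  \frac{m(m+1)}{2}\,R&\ge\sum_{(j,r)\in\mathcal{T}}\mathbb{E}\,\kappa_j^r(\bd)\\
  &\ge\frac{m(2K-m+1)}{2}\left(1-\frac{\epsilon}{N-K}\right)-\frac{K(K+1)}{2}\cdot\frac{M}{N-K}.
\end{align}
Letting $B\to\infty$, so that $\epsilon\to0$, and dividing by $m(m+1)/2$ gives \eqref{eq:main}. This proves Theorem~\ref{thm:main}.

\subsection{A Detailed Example with Six Users}\label{sec:example}

Let $K=6$ and $m=2$. This is the first segment that~\cite{YMA2} leaves open, and it joins the points $(\gamma,R)=(1/6,5/2)$ and $(1/3,4/3)$.

\subsubsection{Constructing the Layers}

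It helps to see what the layers are for the MAN scheme itself. With parameter $t$, its broadcast has one XOR $X_{\mathcal{S}}$ for each set $\mathcal{S}$ of $t+1$ users, and user $j$ keeps the XORs with $j\in\mathcal{S}$. By induction on \eqref{eq:layers}, the coset $X\cA_j^r$ specifies exactly the XORs with $|\mathcal{S}\cap[j]|\ge r$. Thus $\kappa_j^r$ is the total size of the XORs in which $j$ is one of the $r$ smallest members of $\mathcal{S}$. Each XOR is counted at most $r$ times, which is the content of Lemma~\ref{lem:layers}(c).

\subsubsection{Combining the Two Layers}

We return to an arbitrary scheme with coset decoding, and for brevity we take it to be error-free, so that $\epsilon$ can be replaced by $0$. Lemma~\ref{lem:layers}(c) and \eqref{eq:load} give
\begin{equation}
  R\ge5-\frac{1}{N-6}\sum_{j=1}^{5}E_j^1,\qquad
  2R\ge6-\frac{1}{N-6}\sum_{j=1}^{6}E_j^2 .
\end{equation}
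From \eqref{eq:diagonal} and \eqref{eq:boundary}, we have $E_j^1\le h_j^1$ and $E_j^2\le jM-h_{j-1}^1$. With $S\coloneqq h_1^1+\dots+h_5^1$, the two bounds become
\begin{equation}
  R\ge5-\frac{S}{N-6},\qquad 2R\ge6-\frac{21M-S}{N-6}.
\end{equation}
The first is strong when the caches overlap a great deal, so that $S$ is small. The second is strong when they overlap little. Their sum no longer contains $S$, and it reads
\begin{equation}
  3R+\frac{21M}{N-6}\ge11 .
\end{equation}
For $\gamma=1/4$ and $N\to\infty$, this gives $R\ge23/12$, which the MAN scheme achieves. At the same point, Theorems~2 and~4 of~\cite{YMA2}, which allow any decoder, give $R\ge5/3$.

\section{An Extension to Polynomial Decoders}\label{sec:poly}

Coset decoding does not allow the decision regions to change shape with the cache. For instance, it excludes the decoder $x_1+z_1x_2+z_2$, whose regions are lines with a direction that depends on the cached symbol $z_1$. We now show that such decoders obey the same bound over large prime fields. The placement and the encoding are again arbitrary. The argument passes to a tangent space, as in Ingleton's proof that algebraic matroids in characteristic zero are linear~\cite{Ingleton}.

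\begin{proposition}[Converse Bound for Polynomial Decoders]\label{prop:poly}
Fix positive integers $K<N$, $f$, $\mu$, $\rho$ and $\Delta$. There is a number $p_0$ such that the following holds for every prime $p\ge p_0$. Suppose that an error-free scheme has files in $\mathbb{F}_p^f$, caches in $\mathbb{F}_p^\mu$ and broadcasts in $\mathbb{F}_p^\rho$, and that each decoder $\varphi_{k,\bd}(x,z)$ is a polynomial map of total degree at most $\Delta$. Then $M=\mu/f$ and $R=\rho/f$ satisfy $R\ge\Lambda_m(M/(N-K))$ for all $m\in[K]$.
\end{proposition}

\begin{proof}
If such schemes exist for only finitely many primes, we take $p_0$ larger than all of them. Assume then that they exist for infinitely many primes. We will construct a linear scheme with the same $f$, $\mu$ and $\rho$.

The existence of such a scheme over a field means that there are polynomial maps $\varphi_{k,\bd}$ of degree at most $\Delta$ with the following property: for every library $w$, there are vectors $z_k$ and $x_{\bd}$ that satisfy
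\begin{equation}\label{eq:variety}
  \varphi_{k,\bd}(x_{\bd},z_k)=w_{d_k},\qquad k\in[K],\ \bd\in[N]^K .
\end{equation}
This is a first-order sentence in the language of fields. It holds in fields of arbitrarily large characteristic, so by the compactness theorem it holds in some field $\mathbb{F}$ of characteristic zero.

Fix the corresponding maps over $\mathbb{F}$, and let $\mathcal{V}$ be the set of all solutions $(w,(z_k),(x_{\bd}))$ of \eqref{eq:variety} over the algebraic closure $\overline{\mathbb{F}}$. The projection of $\mathcal{V}$ to the coordinates $w$ contains $\mathbb{F}^{Nf}$, which is Zariski dense because $\mathbb{F}$ is infinite. Hence some irreducible component of $\mathcal{V}$ has a dense projection.

In characteristic zero, a dominant morphism of irreducible varieties is smooth on a nonempty open subset of its domain~\cite[Lemma~III.10.5]{Hartshorne}. So this component has a point at which the projection maps the tangent space onto $\overline{\mathbb{F}}^{Nf}$. Let $J_{k,\bd}$ and $J'_{k,\bd}$ be the Jacobian matrices of $\varphi_{k,\bd}$ with respect to $x$ and $z$ at that point. Differentiating \eqref{eq:variety} shows that every tangent vector satisfies
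\begin{equation}
  J_{k,\bd}\,\dot{x}_{\bd}+J'_{k,\bd}\,\dot{z}_k=\dot{w}_{d_k}.
\end{equation}
A linear right inverse of the projection gives matrices $U_k$ and $V_{\bd}$ with $\dot{z}_k=U_k\dot{w}$ and $\dot{x}_{\bd}=V_{\bd}\dot{w}$. Therefore
\begin{equation}\label{eq:linearized}
  J_{k,\bd}V_{\bd}+J'_{k,\bd}U_k=\Pi_{d_k},\qquad k\in[K],\ \bd\in[N]^K,
\end{equation}
where $\Pi_n$ is the matrix that extracts the $n$-th file.

The entries of these finitely many matrices generate a finitely generated ring, and the quotient of such a ring by a maximal ideal is a finite field. Over that field, \eqref{eq:linearized} describes an error-free linear scheme with placement matrices $U_k$ and encoding matrices $V_{\bd}$. By Example~\ref{ex:fully}, parallel copies of this scheme achieve $(\mu/f,\rho/f)$ with coset decoding, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

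We determined the large-library memory-load trade-off, for every number of users, over all schemes whose decoders are linear in the broadcast, and more generally over all schemes with coset decoding. The trade-off is the MAN curve, no matter how the server computes the caches and the broadcast. The reason is that any part of a broadcast that serves many users reappears, over the demands with a common prefix, as content stored in many caches. The same limit holds for polynomial decoders of bounded degree and dimension over large prime fields.

For unrestricted decoders the question is still open, starting from $K=6$. Our proof needs a user to be able to recompute its part of the broadcast from its cache and its file, and it needs these parts to have common information. A scheme that beats the MAN load by a fixed amount on arbitrarily large libraries would have to use decoders outside the class studied here.

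\appendices

\section{Proof of Lemma~\ref{lem:layers}}\label{app:layers}

We prove (a) by induction on $j$. Both claims hold for $j=0$, and the inclusion is trivial for $r=0$. For $j,r\ge1$, the inclusions $\cA_{j-1}^{r-1}\subseteq\cA_{j-1}^r\subseteq\cA_{j-1}^{r+1}$ and the recursion \eqref{eq:layers} give $\cA_j^r\subseteq\cA_j^{r+1}$. If $r>j$, then $\cA_{j-1}^{r-1}=\cA_{j-1}^r=\cG$, and so $\cA_j^r=\cG$.

For (b), the coset $x\cA_{j-1}^r$ determines the coset $x\cK_j\cA_{j-1}^r$. The latter is a union of $|\cK_j\cA_{j-1}^r|/|\cK_j|=2^{B\kappa_j^r}$ cosets of $\cK_j$, one of which is $x\cK_j$.

For (c), let $s\ge1$ and apply \eqref{eq:product} to the subgroups $\cA_{j-1}^s$ and $\cK_j\cA_{j-1}^{s-1}$. Their intersection is $\cA_j^s$, and by (a) their product is $\cK_j\cA_{j-1}^s$. Hence
\begin{equation}
  \frac{|\cK_j\cA_{j-1}^s|}{|\cK_j\cA_{j-1}^{s-1}|}=\frac{|\cA_{j-1}^s|}{|\cA_j^s|}.
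\end{equation}
We multiply these identities over $s\in[r]$ and $j\in[K]$. The left-hand side telescopes in $s$, and the right-hand side telescopes in $j$. Since $\cA_{j-1}^0$ is trivial and $\cA_0^s=\cG$, we obtain
\begin{equation}
  \prod_{j\in[K]}\frac{|\cK_j\cA_{j-1}^r|}{|\cK_j|}
  =\prod_{s\in[r]}\frac{|\cG|}{|\cA_K^s|}\le|\cG|^r .
\end{equation}
Taking logarithms and dividing by $B$ proves (c).

\section{Proof of Lemma~\ref{lem:collection}}\label{app:collection}

We prove (a) by induction on $j$, noting that both claims are trivial for $j=0$. By Lemma~\ref{lem:layers}(a), the coset $X_{\be}\cA_j^r(\be)$ determines $X_{\be}\cA_j^{r+1}(\be)$, and it is constant when $r>j$. The induction step now follows from \eqref{eq:collection}.

For the other two parts, fix $\be\in\mathcal{D}_j(\bd)$. Since $\be$ also lies in $\mathcal{D}_{j-1}(\bd)$, the variable $C_{j-1}^r$ determines $X_{\be}\cA_{j-1}^r(\be)$. This includes the case $j=1$, where the coset is the whole group.

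For (b), the recursion \eqref{eq:layers} shows that $X_{\be}\cA_j^r(\be)$ is determined by the two cosets
\begin{equation}
  X_{\be}\cA_{j-1}^r(\be)\qquad\text{and}\qquad X_{\be}\cK_j(\be)\cA_{j-1}^{r-1}(\be).
\end{equation}
The first is a function of $C_{j-1}^r$. The second is a function of $X_{\be}\cK_j(\be)$, which by (D2) is a function of $(Z_j,W_{e_j})$. As $e_j=d_j$, the file $W_{e_j}$ is part of $P_j$. So every component of $C_j^r$ is a function of $(Z_j,C_{j-1}^r,P_j)$.

For (c), the recursion \eqref{eq:layers} and Lemma~\ref{lem:layers}(a) give
\begin{equation}
  \cA_j^{r+1}(\be)=\cA_{j-1}^{r+1}(\be)\cap\big(\cK_j(\be)\cA_{j-1}^r(\be)\big)\supseteq\cA_{j-1}^r(\be).
\end{equation}
Thus $X_{\be}\cA_j^{r+1}(\be)$ is a function of $X_{\be}\cA_{j-1}^r(\be)$, and hence of $C_{j-1}^r$. By (a), so is $C_{j-1}^{r+1}$. The only other component of $C_j^{r+1}$ is $P_j$, which proves (c).

\section{Proof of Corollary~\ref{cor:largeN}}\label{app:largeN}

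The left-hand inequality is Example~\ref{ex:fully}. For the right-hand one, let $\gamma=M/N$ and $m=\max\{1,\lceil K\gamma\rceil\}$, so that $\RMAN(K,\gamma)=\Lambda_m(\gamma)$ and $K\gamma\le m$. Since $M/(N-K)-\gamma=K\gamma/(N-K)$, Theorem~\ref{thm:main} gives
\begin{equation}
  \RMAN(K,\gamma)-R^\star(K,N,M)
  \le\frac{K(K+1)}{m(m+1)}\cdot\frac{K\gamma}{N-K}
  \le\frac{K(K+1)}{(m+1)(N-K)} .
\end{equation}
The claim follows because $m+1\ge2$.

\section{Proof of Corollary~\ref{cor:largeK}}\label{app:largeK}

The MAN scheme with $t=\lfloor K\gamma\rfloor$ has load
\begin{equation}
  \frac{K+1}{t+1}-1\le\frac{1-\gamma}{\gamma}+\frac{1}{K\gamma},
\end{equation}
so the upper limit of $R^\star(K,N,\gamma N)$ is at most $(1-\gamma)/\gamma$.

For the lower limit, fix $K'$. A scheme for $K\ge K'$ users gives a scheme for the first $K'$ of them, by fixing the requests of the others, and this preserves coset decoding. By Corollary~\ref{cor:largeN}, the lower limit is therefore at least $\RMAN(K',\gamma)$. The function $t\mapsto(K'-t)/(t+1)$ is convex, so it lies below its piecewise linear interpolation, and
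\begin{equation}
  \RMAN(K',\gamma)\ge\frac{K'(1-\gamma)}{K'\gamma+1}.
\end{equation}
Letting $K'\to\infty$ completes the proof.

\begin{thebibliography}{99}

\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching with uncoded cache placement,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.

\bibitem{YMA1} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{CFL} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for small buffer users,'' arXiv:1407.1935, 2014.

\bibitem{TC} C.~Tian and J.~Chen, ``Caching and delivery via interference elimination,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.

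\bibitem{GV} J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved rate-memory tradeoff with coded prefetching,'' \emph{IEEE Trans. Commun.}, vol.~66, no.~10, 2018.

\bibitem{GR} H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{WBW} C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019, arXiv:1702.04563.

\bibitem{Tian} C.~Tian, ``Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching,'' \emph{Entropy}, vol.~20, no.~8, 2018.

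\bibitem{CX} D.~Cao and Y.~Xu, ``Characterizing linear memory-rate tradeoff of coded caching: The $(N,K)=(3,3)$ case,'' arXiv preprint, 2020.

\bibitem{MT} Y.~Ma and D.~Tuninetti, ``New optimal trade-off point for coded caching systems with limited cache size,'' arXiv:2310.07686, 2023.

\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.

\bibitem{PK} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{EMT} M.~Elyasi, S.~Mohajer, and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{Duursma} I.~M. Duursma, ``Shortened regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, 2019.

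\bibitem{Tian26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

\bibitem{HRSV} D.~Hammer, A.~Romashchenko, A.~Shen, and N.~Vereshchagin, ``Inequalities for Shannon entropy and Kolmogorov complexity,'' \emph{J. Comput. Syst. Sci.}, vol.~60, no.~2, 2000.

\bibitem{Ingleton} A.~W. Ingleton, ``Representation of matroids,'' in \emph{Combinatorial Mathematics and its Applications}. Academic Press, 1971.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}. Springer, 1977.

\end{thebibliography}

\end{document}
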